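\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\parskip=\smallskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Liouville fibres]{Splitting of Liouville fibres in Stein families and a factorisation of entire functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We prove that a Liouville fibre in a Stein family can split into several components only over a pluripolar set.
This extends the theory of Nishino, Yamaguchi and Suzuki from curves to fibres of any dimension.
The proof depends on the plurisubharmonic variation of singular values of restriction operators.
As applications we obtain a Stein factorisation of holomorphic functions with Liouville level sets, and first integrals for closed one-forms.
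\end{abstract}

\section{Introduction}

We begin with the statements; definitions and earlier work are collected in section two.
Let $f:X\rightarrow T$ be a holomorphic map of complex manifolds with $k=\dim X-\dim T\geq 1$, and let $X^*\subset X$
be the open set where $f$ is a submersion. By a \emph{leaf} over $t\in T$ we mean a connected component of $f^{-1}(t)\cap X^*$.
A connected complex manifold is \emph{Liouville} if all plurisubharmonic functions on it that are bounded above are constant.

\begin{theorem}\label{main-split}
Let $X$ be Stein, let $T$ be connected, and let $s_1,s_2:T\rightarrow X$ be holomorphic sections of $f$.
Denote by $L_i(t)$ the leaf through $s_i(t)$, and assume that $L_1(t)$ is Liouville for almost every $t$. Then
\begin{equation}
P=\{t\in T: L_1(t)\neq L_2(t)\}
\end{equation}
is either all of $T$ or a closed pluripolar set.
\end{theorem}

For holomorphic functions of two variables, results of this kind go back to Nishino, Yamaguchi and Suzuki
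\cite{Nishino1}, \cite{Nishino3}, \cite{Yamaguchi}, \cite{Suzuki1}. As far as we know the case $k\geq 2$ has remained open, even when all leaves are copies of $\mathbb C^k$.

Applied to a single function, the theorem gives a Stein factorisation without any properness assumption.

\begin{theorem}\label{main-factor}
Let $X$ be a connected Stein manifold of dimension $n\geq 2$, and let $f\in\mathcal O(X)$ be nonconstant. Assume that for almost every $t\in\mathbb C$
all leaves over $t$ are Liouville. Then there exist an open Riemann surface $R$, a holomorphic surjection $g:X\rightarrow R$ and a function $\phi\in\mathcal O(R)$ such that
\begin{equation}
f=\phi\circ g,
\end{equation}
and such that $g^{-1}(r)$ is a single leaf for all $r$ outside a polar set. If $X=\mathbb C^n$ then $R=\mathbb C$.
\end{theorem}

So an entire function with Liouville level sets is an entire function of one whose level sets are irreducible, with a polar set of exceptions.
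By passing to a covering space we get the following dichotomy for foliations.

\begin{theorem}\label{main-forms}
Let $\omega\not\equiv 0$ be a closed holomorphic one-form on a connected Stein manifold $X$ of dimension $n\geq 2$, and assume that the leaves of the foliation
$\omega=0$ on $\{\omega\neq 0\}$ are Liouville. Then either the union of the leaves that are closed in $X$ is pluripolar, or there is a holomorphic map of $X$ onto a Riemann surface
which is constant on leaves, and whose fibres outside a polar set are single leaves.
\end{theorem}

\begin{remark}
The last theorem applies to every holomorphic action of $\mathbb C^{n-1}$ that preserves a holomorphic volume form and has an orbit of dimension $n-1$; contract the
volume form with the generators. On Stein surfaces Suzuki \cite{Suzuki1}, \cite{Suzuki2} obtained first integrals without assuming that the foliation is given by a closed form.
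We do not know how to remove that assumption for $n\geq 3$.
\end{remark}

\section{Definitions}

Manifolds are of pure dimension, and need not be connected unless we say so. A set is \emph{pluripolar} if it is locally contained in the $-\infty$ set of a
plurisubharmonic function $\not\equiv-\infty$; in dimension one we say \emph{polar}. We write $\triangle_r$ for the disk of radius $r$ about the origin, $\triangle=\triangle_1$,
and $\mathbb B_r$ for the corresponding ball in $\mathbb C^m$.

An open Riemann surface is Liouville precisely when it is parabolic. Connected complex Lie groups, quasi-projective manifolds and Oka manifolds are Liouville.
If $L$ is Liouville then so is the complement of a proper analytic subset, since plurisubharmonic functions that are bounded above extend across such sets.

Neither hypothesis of Theorem \ref{main-split} can be dropped. On the Stein surface
\begin{equation}
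\{(t,w)\in\mathbb C^2:|w(w-t)|<1\}
\end{equation}
the sections $w=0$ and $w=t$ give $P=\{|t|\geq 2\}$; here the leaves are hyperbolic. Next, glue two copies of $\mathbb C\times\mathbb C^2$ along $\triangle\times\mathbb C^2$ by
$(t,w)\mapsto(t,w+h(t))$, where $h:\triangle\rightarrow\mathbb C^2$ is proper and holomorphic. All leaves are copies of $\mathbb C^2$ and $P=\{|t|\geq 1\}$.
Manifolds of this type were recently used by Guo, Kusakabe and Wang \cite{GKW} to realise homotopy types by Oka manifolds; Theorem \ref{main-split} shows that this one is not Stein.
Finally, $P$ need not be empty, as the function $x$ on the surface $xy=z(z-1)$ shows.

The theory for curves rests on the superharmonic variation of Robin constants \cite{Yamaguchi}. We keep the idea of comparing superharmonic quantities attached to an exhaustion, but
replace the Robin constant by singular values. For a compact operator $A$ between Hilbert spaces let $\sigma_1(A)\geq\sigma_2(A)\geq\cdots$ be its singular values, and set
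\begin{equation}\label{deflambda}
\lambda_N(A)=-\frac{1}{N}\sum_{j=1}^N\log\sigma_j(A)=-\frac{1}{N}\log\|{\textstyle\bigwedge^N}A\|.
\end{equation}
This is nondecreasing in $N$. For restriction operators on spaces of holomorphic functions the $\sigma_j$ are Kolmogorov widths, whose
connection with pluripotential theory is due to Zakharyuta and Nivoche, see \cite{Nivoche}. We will not need their asymptotics.

For a holomorphic form $F$ of top degree on a manifold $M$ we set $\|F\|^2=\int_M|F\wedge\overline F|$. We will use the $L^2$ extension theorem with optimal constant,
proved by B\l ocki \cite{Blocki} for domains in $\mathbb C^n$ and by Guan and Zhou \cite{GuanZhou} for Stein manifolds.

\begin{theorem}\label{extension}
Let $M$ be a Stein manifold, let $\zeta:M\rightarrow\triangle$ be a holomorphic submersion, and let $F$ be a holomorphic form of top degree on $\zeta^{-1}(0)$ with $\|F\|<\infty$.
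Then there is a holomorphic form of top degree on $M$, equal to $d\zeta\wedge F_c$ along the fibre $\zeta^{-1}(c)$, such that $F_0=F$ and
\begin{equation}
\frac{1}{\pi}\int_\triangle\|F_c\|^2\,dA(c)\leq\|F\|^2.
\end{equation}
\end{theorem}

We also recall three facts from potential theory.
\begin{itemize}
\item[(i)] A sequence of negative plurisubharmonic functions on a connected manifold either tends to $-\infty$ locally uniformly, or has a subsequence $u_\nu$ that converges in $L^1_{\mathrm{loc}}$ to a
plurisubharmonic function $u$. In the latter case $\limsup\sup_K u_\nu\leq\sup_Ku$ for compact sets $K$ \cite[Section 3.2]{Hormander}.
\item[(ii)] In the same case $\limsup u_\nu=u$ outside a pluripolar set \cite{BedfordTaylor}.
\item[(iii)] The value of a subharmonic function at an endpoint of a line segment is its upper limit along the segment \cite[Theorem 3.8.3]{Ransford}.
\end{itemize}

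\section{Stein families}

In this section we prove Theorem \ref{main-split}. We restrict holomorphic forms on a large piece of the fibre to small polydisks around the two sections.
If the polydisks lie in different leaves, then using both of them doubles the number of large singular values. If they lie in a common Liouville leaf, then the second one adds almost nothing.
Since the quantities \eqref{deflambda} are plurisuperharmonic in the parameter, the two alternatives can meet only along a pluripolar set. The proof is given in subsection \ref{ss1}, and
the two lemmas on singular values that it uses are proved in subsections \ref{ss2} and \ref{ss3}.

\subsection{Proof of Theorem \ref{main-split}}\label{ss1}

Set $U=T\setminus P$. A path in a leaf can be moved to the nearby fibres, so $U$ is open. We will show that every point $t_0\in P\cap\overline U$ has a neighbourhood in which $P$ is pluripolar.
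Then $\overline U$ is open, so it is empty or equal to $T$, and the theorem follows.

Choose $h\in\mathcal O(X)$ that vanishes on $X\setminus X^*$ but not at $s_1(t_0)$ or $s_2(t_0)$. For $t$ near $t_0$ the sets $L_i(t)\setminus\{h=0\}$ are connected, and they are Liouville when $L_i(t)$ is.
The manifold $\{h\neq 0\}$ is Stein. So we may assume that $f$ is a submersion.

Since $s_1(t_0)\neq s_2(t_0)$, we can choose coordinates on $T$ with $t_0=0$, and disjoint open sets $W_1,W_2\subset\subset X$ with coordinates
\begin{equation}
W_i\cong\mathbb B_3\times\triangle_2^k,
\end{equation}
defined near $\overline W_i$, in which $f(t,w)=t$ and $s_i(t)=(t,0)$. Let $D_i(t)\subset W_i$ be the polydisk $\{t\}\times\triangle^k$. Exhaust $X$ by Stein open sets
\begin{equation}
W_1\cup W_2\subset\subset X^0\subset\subset X^1\subset\subset X^2\subset\subset\cdots.
\end{equation}
For $\nu\geq 1$ and $t\in\mathbb B_3$ let $H_{\nu,t}$ be the Hilbert space of square integrable holomorphic $k$-forms on $X^\nu_t=X^\nu\cap f^{-1}(t)$. Let
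$A^1_{\nu,t}$, $A^2_{\nu,t}$ and $A^{12}_{\nu,t}$ be the operators that restrict these forms to $D_1(t)$, to $D_2(t)$ and to $D_1(t)\cup D_2(t)$ respectively, with $L^2$ norms on the targets.
They are compact and of norm at most one. They have infinite rank, because forms on the Stein manifold $f^{-1}(t)$ realise all finite jets. So the functions
\begin{equation}
\lambda^*_{\nu,N}(t)=\lambda_N(A^*_{\nu,t}),\qquad *\in\{1,2,12\},
\end{equation}
are finite and nonnegative. We set $\ell_{\nu,N}=\frac12(\lambda^1_{\nu,N}+\lambda^2_{\nu,N})$.

\begin{lemma}\label{variation}
The functions $\lambda^*_{\nu,N}$ are plurisuperharmonic on $\mathbb B_3$.
\end{lemma}

\begin{lemma}\label{estimates}
There are constants $C_\nu\geq 1$ such that the following hold for all $N$.
\begin{itemize}
\item[(a)] $\ell_{\nu,N}\geq(\frac12N^{1/k}-1)\log 2$ on $\mathbb B_3$.
\item[(b)] $\lambda^{12}_{\nu,N}\leq\ell_{\nu,N}$ on $\mathbb B_3$.
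\item[(c)] $\lambda^{12}_{\nu,2N}\leq\ell_{\nu,N}$ on $P\cap\mathbb B_3$.
\item[(d)] If $t\in U\cap\mathbb B_3$ and $L_1(t)$ is Liouville, then
\begin{equation*}
\lambda^{12}_{\nu,N}(t)\geq\theta_\nu(t)\,\ell_{\nu,N}(t)-C_\nu,
\end{equation*}
where the numbers $\theta_\nu(t)\in[0,1]$ do not depend on $N$, and tend to one as $\nu\rightarrow\infty$.
\end{itemize}
\end{lemma}

Let $P^*$ be the set of points $t\in P\cap\mathbb B_1$ with the following property: any two plurisubharmonic functions on $\mathbb B_3$ that agree almost everywhere on $U\cap\mathbb B_3$ agree at $t$.
We first show that $P^*$ is pluripolar.

Fix an integer $J\geq 1$, and set $\Lambda_{\nu,N}=\int_{\mathbb B_1}\ell_{\nu,N}\,dV$, which is finite by Lemma \ref{variation}. For each $\nu$ there are arbitrarily large $N$ such that
\begin{equation}\label{growth}
\Lambda_{\nu,2^JN}\geq 2^{J/(2k)}\Lambda_{\nu,N}.
\end{equation}
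Otherwise we would have $\Lambda_{\nu,N}=O(N^{1/(2k)})$ along a sequence $N=2^{Jl}N_0$, $l\rightarrow\infty$, which contradicts (a). Choose $N=N_\nu$ satisfying \eqref{growth}, so large that
$\Lambda_\nu:=\Lambda_{\nu,2^JN}\geq\nu C_\nu$. For $0\leq j\leq J$ set
\begin{equation}
a_{j,\nu}=\frac{\ell_{\nu,2^jN}}{\Lambda_\nu},\qquad e_{j,\nu}=\frac{\lambda^{12}_{\nu,2^jN}}{\Lambda_\nu}.
\end{equation}
These functions are nonnegative and plurisuperharmonic. By (b) and monotonicity in $N$ they are all dominated by $a_{J,\nu}$, whose integral over $\mathbb B_1$ is one. So by (i), after passing to a subsequence, they converge
in $L^1_{\mathrm{loc}}(\mathbb B_3)$ and almost everywhere to plurisuperharmonic functions $a_j,e_j\geq 0$. By \eqref{growth} we have that
\begin{equation}\label{integrals}
\int_{\mathbb B_1}a_J\,dV=1,\qquad\int_{\mathbb B_1}a_0\,dV\leq 2^{-J/(2k)}.
\end{equation}
For almost every $t\in U\cap\mathbb B_3$, (b) and (d) give
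\begin{equation}
\theta_\nu(t)a_{j,\nu}(t)-1/\nu\leq e_{j,\nu}(t)\leq a_{j,\nu}(t).
\end{equation}
So $e_j=a_j$ almost everywhere on $U\cap\mathbb B_3$, and hence everywhere on $P^*$. On the other hand, (c) gives $e_{j,\nu}\leq a_{j-1,\nu}$ on $P\cap\mathbb B_3$ for $1\leq j\leq J$. By (ii) there is a pluripolar set $E_J$ such that
$e_j\leq a_{j-1}$ on $(P\cap\mathbb B_3)\setminus E_J$ for these $j$. It follows that
\begin{equation}\label{chain}
a_J\leq a_{J-1}\leq\cdots\leq a_0\quad\mbox{on }P^*\setminus E_J.
\end{equation}
For $t\in\mathbb B_1$ the ball of radius two about $t$ contains $\mathbb B_1$ and is relatively compact in $\mathbb B_3$. So the mean value inequality and \eqref{integrals} give $a_J(t)\geq c:=1/\mathrm{vol}(\mathbb B_2)$.

Write $b_J$ for the function $a_0$ that we have obtained for the given $J$. Then $b_J\geq c$ on $P^*\setminus E_J$ by \eqref{chain}, and $\sum_J\int_{\mathbb B_1}b_J\,dV<\infty$ by \eqref{integrals}.
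So $\sum_Jb_J$ is an integrable plurisuperharmonic function on $\mathbb B_1$ which equals $+\infty$ on $P^*\setminus\bigcup_JE_J$. Hence $P^*$ is pluripolar.

It remains to see that $P^*=P\cap\mathbb B_1$. Fix $t_1\in U\cap\mathbb B_1$. If a ray from $t_1$ meets $P\cap\mathbb B_1$, let $t$ be its first point in $P$. Then $t\in\mathbb B_1$, and the segment $[t_1,t)$ lies in $U$.
Plurisubharmonic functions that agree almost everywhere on an open set agree everywhere on it. Applying (iii) on the complex line through the segment we see that $t\in P^*$.
Now a pluripolar set in $\mathbb C^m$, $m=\dim T$, has $(2m-1)$-dimensional Hausdorff measure zero, and the radial projection from $t_1$ is Lipschitz on $P^*$.
So almost every ray misses $P\cap\mathbb B_1$, and this set has measure zero. But then two plurisubharmonic functions that agree almost everywhere on $U\cap\mathbb B_3$ agree on all of $\mathbb B_1$.
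So $P^*=P\cap\mathbb B_1$.
$\hfill\square$

\subsection{Variation of singular values}\label{ss2}

Lemma \ref{variation} is a version of Berndtsson's theorem on the variation of Bergman kernels \cite{Berndtsson}, applied to a fibre product.
We deduce it from Theorem \ref{extension} by the method of Guan and Zhou \cite{GuanZhou}.

\begin{proof}[Proof of Lemma \ref{variation}]
We fix $\nu$, $N$ and $*$, and write $A_t$ for $A^*_{\nu,t}$ and $D(t)$ for the set to which it restricts. We must show that $u(t)=\log\|\bigwedge^NA_t\|$ is plurisubharmonic. Set
\begin{equation}
M=\{(x_1,...,x_N)\in(X^\nu)^N:f(x_1)=\cdots=f(x_N)\in\mathbb B_3\}.
\end{equation}
This is a Stein manifold with a submersion onto $\mathbb B_3$, whose fibres are $M_t=(X^\nu_t)^N$. The space of square integrable holomorphic forms of top degree on $M_t$ is the $N$-th Hilbert tensor power of $H_{\nu,t}$.
The orthogonal projection onto the alternating tensors is an average, with signs, of the pullbacks by permutations of the factors, and these permutations act holomorphically on $M$.
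The operator $\bigwedge^NA_t$ restricts an alternating form to $D(t)^N$, and our coordinates identify $D(t)^N$ with a set that does not depend on $t$.

Let $t_j\rightarrow t$, and let $F_j$ be alternating forms of norm one on $M_{t_j}$. In local product coordinates on $M$ their coefficients are locally uniformly bounded. So a subsequence converges locally uniformly to an
alternating form on $M_t$ of norm at most one, and the restrictions converge in norm. This shows that $u$ is upper semicontinuous.

Next let $c\mapsto t+cv$, $c\in\overline\triangle$, be a closed disk in $\mathbb B_3$. Choose an alternating form $F$ on $M_t$ with $\|F\|=1$, whose restriction to $D(t)^N$ has norm $e^{u(t)}$.
Let $F_c$ be the extension given by Theorem \ref{extension} on the part of $M$ that lies over the open disk. After projecting we may assume that each $F_c$ is alternating. The restriction $G_c$ of $F_c$ to $D(t+cv)^N$
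depends holomorphically on $c$, with values in a fixed Hilbert space, so $\log\|G_c\|$ is subharmonic. We get that
\begin{align*}
u(t)=\log\|G_0\| & \leq\frac{1}{\pi}\int_\triangle\log\|G_c\|\,dA(c)\\
& \leq\frac{1}{\pi}\int_\triangle u(t+cv)\,dA(c)+\frac{1}{\pi}\int_\triangle\log\|F_c\|\,dA(c).
\end{align*}
The last term is at most zero by Jensen's inequality, so $u$ is plurisubharmonic.
\end{proof}

\subsection{One polydisk and two polydisks}\label{ss3}

The Liouville property enters through the following well known form of the two constants theorem, see \cite{AytunaSadullaev}.

\begin{lemma}\label{twoconstants}
Let $L$ be a Liouville manifold, exhausted by increasing open sets $L^\nu$. Let $K,K'\subset L^1$ be compact, and assume that $K$ has nonempty interior. Then there are numbers $\theta_\nu\in[0,1]$ with $\theta_\nu\rightarrow 1$, such that
\begin{equation}
\sup_{K'}u\leq\theta_\nu\sup_Ku
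\end{equation}
for every plurisubharmonic function $u\leq 0$ on $L^\nu$ with $\sup_Ku>-\infty$.
\end{lemma}

\begin{proof}
Let $-\theta_\nu$ be the supremum of $\sup_{K'}u$ over all plurisubharmonic $u\leq 0$ on $L^\nu$ with $u\leq-1$ on $K$. Then $\theta_\nu\in[0,1]$ increases with $\nu$, and the inequality follows by scaling.
Suppose that $\lim\theta_\nu<\theta<1$. Then there are plurisubharmonic functions $-1\leq u_\nu\leq 0$ on $L^\nu$ with $u_\nu=-1$ on $K$ and $\sup_{K'}u_\nu\geq-\theta$.
A subsequence converges in $L^1_{\mathrm{loc}}(L)$ to a bounded plurisubharmonic function. This is constant, and so it equals $-1$. By (i) we get $\limsup\sup_{K'}u_\nu\leq-1$ along the subsequence, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{estimates}]
We omit $\nu$ and $t$ from the notation for the operators.

(a) The operator $A^i$ is the composition of a contraction with the restriction from $\triangle_2^k$ to $\triangle^k$. The latter is diagonal with respect to the monomials, and has singular values
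$2^{-|\alpha|-k}$, $\alpha\in\mathbb Z_{\geq 0}^k$. There are at most $d^k$ indices with $|\alpha|<d$, so $\sigma_j(A^i)\leq 2^{-d}$ when $j>d^k$. Hence $-\log\sigma_j(A^i)\geq(j^{1/k}-1)\log 2$,
and we average over $j\leq N$.

(b) Since $\|A^iF\|\leq\|A^{12}F\|$ we have $\sigma_j(A^i)\leq\sigma_j(A^{12})$ for $i=1,2$.

(c) If $t\in P$ then $X^\nu_t$ is the disjoint union of the open sets $X^\nu_t\cap L_1(t)$ and $X^\nu_t\setminus L_1(t)$, which contain $D_1(t)$ and $D_2(t)$ respectively.
So the singular values of $A^{12}$ are those of $A^1$ together with those of $A^2$. The product of the largest $2N$ of them is at least $\prod_{j\leq N}\sigma_j(A^1)\sigma_j(A^2)$.

(d) Since $X$ is Stein, the bundle of $k$-forms along the fibres has a Hermitian metric $|\cdot|$ of negative curvature. So $\log|F|$ is plurisubharmonic for $F\in H_{\nu,t}$.
Cover $\overline{X^{\nu-1}}$ by finitely many product charts in $X^\nu$. By the mean value inequality there are constants $B_\nu\geq 1$ and $B\geq 1$, independent of $t\in\mathbb B_3$, such that
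\begin{equation}\label{norms}
\sup_{X^{\nu-1}_t}|F|\leq B_\nu\|F\|,\qquad\sup_{K_i}|F|\leq B\|A^iF\|,\qquad\|A^{12}F\|\leq B\sup_{K'}|F|,
\end{equation}
where $K_i=\{t\}\times\overline{\triangle^k_{1/2}}\subset W_i$ and $K'=\overline{D_1(t)\cup D_2(t)}$.

Now let $t\in U$, and assume that $L=L_1(t)=L_2(t)$ is Liouville. We apply Lemma \ref{twoconstants} with $L^\nu=L\cap X^{\nu-1}$, for $K=K_1$ and for $K=K_2$, and we let $\theta=\theta_\nu(t)$ be the smaller of the two numbers.
If $\|F\|\leq 1$ then $\log(|F|/B_\nu)\leq 0$ on $L^\nu$, and \eqref{norms} gives
\begin{equation}
\|A^{12}F\|\leq B^2B_\nu\|A^iF\|^{\theta},\qquad i=1,2.
\end{equation}
Here the case $\theta=0$ follows from $\|A^{12}\|\leq 1$, and if $\theta>0$ the case $A^iF=0$ follows by a limit. There is a subspace of codimension $j-1$ on whose unit ball $\|A^iF\|\leq\sigma_j(A^i)$.
By the min-max principle $\sigma_j(A^{12})\leq B^2B_\nu\,\sigma_j(A^i)^\theta$. Taking logarithms, and averaging over $j\leq N$ and $i=1,2$, we get (d) with $C_\nu=1+\log(B^2B_\nu)$.
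\end{proof}

\section{Functions and closed forms}

Theorem \ref{main-split} says that the space of leaves fails to be Hausdorff only over a polar set. In subsection \ref{ss4} we identify the leaves that cannot be separated, and this produces the surface $R$. The construction follows
the idea of Stein's analytic decompositions \cite{Stein1}; what is new is that almost all classes consist of one leaf. Closed forms are treated in subsection \ref{ss5}.

\subsection{Proof of Theorem \ref{main-factor}}\label{ss4}

The set $X^*=\{df\neq 0\}$ is connected. Cover it by countably many charts $V_i\cong\Delta_i\times\triangle^{n-1}$, where $\Delta_i\subset\mathbb C$ is a round disk and $f$ is the projection, and let $s_i$ be the zero section of $V_i$.
We apply Theorem \ref{main-split} to the Stein manifold $f^{-1}(\Delta_i\cap\Delta_j)$. Either $s_i(t)$ and $s_j(t)$ never lie on the same leaf, or they do so for all $t\in\Delta_i\cap\Delta_j$ outside a polar set $P_{ij}$.
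In the second case we call $i$ and $j$ \emph{linked}.

Glue $\Delta_i$ to $\Delta_j$ along all of $\Delta_i\cap\Delta_j$ whenever $i$ and $j$ are linked. This is an equivalence relation, since the union of two polar sets has no interior. Let $R^*$ be the quotient, and let $\phi:R^*\rightarrow\mathbb C$
be the map induced by the inclusions. Points with different images under $\phi$ can be separated, and disks that are not linked have disjoint images in $R^*$. So $R^*$ is Hausdorff, and $\phi$ is a local biholomorphism.

Define $g:X^*\rightarrow R^*$ by sending $x\in V_i$ to $f(x)\in\Delta_i$. This is well defined, because $i$ and $j$ are linked if $V_i$ meets $V_j$. The map $g$ is holomorphic, surjective and constant on leaves, so $R^*$ is connected.
If $\phi(r)\notin\bigcup P_{ij}$ then $g^{-1}(r)$ is a single leaf. Note also that
\begin{equation}\label{intrinsic}
g(x)=g(x')\ \Longleftrightarrow\ (x,x')\mbox{ is a limit of pairs of points on a common leaf},
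\end{equation}
so the construction does not depend on the charts.

Let $\overline R$ be the Riemann surface obtained by adjoining to $R^*$ its algebraic branch points. That is, we fill in every puncture of $R^*$ near which $\phi$ is a finite covering of a punctured disk.
The function $\phi$ extends to $\overline R$, and we claim that $g$ extends to a holomorphic map $X\rightarrow\overline R$.

Let $x_0\in X\setminus X^*$, and set $t_0=f(x_0)$. By the Milnor-L\^e fibration theorem \cite{Le} there are a connected neighbourhood $V$ of $x_0$ and a punctured disk $\Delta^*$ about $t_0$, such that
$f:V\setminus f^{-1}(t_0)\rightarrow\Delta^*$ is a submersion and a locally trivial fibration, whose fibres have finitely many components. The total space is connected, so the space of these components is a connected covering of $\Delta^*$, say of degree $d$.
So there is a holomorphic map $h$ of $V\setminus f^{-1}(t_0)$ onto a punctured disk, with connected fibres and with $h^d=f-t_0$. Then $g=\psi\circ h$, where $\psi$ is holomorphic and $\phi(\psi(\zeta))=t_0+\zeta^d$.
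The map $\psi$ is proper into $\phi^{-1}(\Delta^*)\subset R^*$. So its image is a component of this set, and is a finite covering of $\Delta^*$. Hence $\psi$ extends across the origin with values in $\overline R$.
Since $h$ tends to zero along $f^{-1}(t_0)$, the map $g$ extends continuously, and so holomorphically, to $V$. This proves the claim.

Set $R=g(X)$. Then $f=\phi\circ g$, and $R$ is not compact since $\phi$ is not constant. The function $f$ has only countably many critical values. So $g^{-1}(r)$ is a single leaf for all $r$ outside the polar set
\begin{equation}
Q=\phi^{-1}\Big(f(X\setminus X^*)\cup\bigcup P_{ij}\Big).
\end{equation}
If $X=\mathbb C^n$ then $R$ is not hyperbolic, so $R$ is $\mathbb C$ or $\mathbb C^*$. In the second case $g=e^h$ for a nonconstant entire function $h$, and by Picard's theorem all fibres of $g$ are disconnected.
So $R=\mathbb C$.
$\hfill\square$

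\subsection{Proof of Theorem \ref{main-forms}}\label{ss5}

Let $\Gamma\subset\mathbb C$ be the group of periods of $\omega$, and let $p:\tilde X\rightarrow X$ be the corresponding covering. Then $\tilde X$ is Stein \cite{Stein2}, and $p^*\omega=df$, where
$f\circ\gamma=f+\gamma$ for $\gamma\in\Gamma$. Each leaf of $f$ is mapped biholomorphically onto a leaf of the foliation. So Theorem \ref{main-factor} applies, and gives $g:\tilde X\rightarrow R$, a function $\phi$, and an exceptional polar set $Q\subset R$.
By \eqref{intrinsic} and continuity, $\Gamma$ acts on $R$ in such a way that $g$ is equivariant and $\phi\circ\gamma=\phi+\gamma$. This action is free, and it preserves the path metric defined by $|d\phi|$.

Assume that the union of the closed leaves is not pluripolar. Since $p(g^{-1}(Q))$ is pluripolar, there is a closed leaf of the form $L=p(g^{-1}(r))$ with $r\notin Q$. Then $g^{-1}(\Gamma r)=p^{-1}(L)$ is closed, and $g$ is open and surjective,
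so the orbit $\Gamma r$ is closed. Being countable it has an isolated point, and so it is discrete. Hence $\Gamma$ is a discrete subgroup of the isometry group of $R$.
The isometry group of a connected and locally compact metric space acts properly \cite{DW}, so $\Gamma$ acts properly discontinuously.
It follows that $R/\Gamma$ is a Riemann surface, and $g$ induces the required map $X\rightarrow R/\Gamma$.
$\hfill\square$

\end{document}
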